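\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Hmin}{H_{\min}}
\newcommand{\Hmax}{H_{\max}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (\emph{#2}).}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\title{Global Prescribed Mean Curvature foliations\\ in cosmological spacetimes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

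\begin{document}
\maketitle

\begin{abstract}
We prove a global existence theorem for Henkel's prescribed mean curvature foliations, without symmetry or smallness assumptions and in all spacetime dimensions greater than two. In a cosmological spacetime, the foliation through any spacelike Cauchy surface of non-constant mean curvature continues until it leaves every compact set. Its time function is unbounded exactly in those time directions in which there is a crushing singularity. The foliation covers the spacetime in these directions, and also in those without observer horizons. If no energy condition holds, there is just one further way to break down: the leaves converge smoothly to a surface on which the lapse operator has a kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

A time coordinate can only carry information about the global structure of a spacetime if it is determined by the geometry. The usual choice in the spatially compact case is the mean curvature of a foliation by surfaces of constant mean curvature (CMC). This choice is not always available, since there are cosmological spacetimes without any CMC Cauchy surface \cite{ba88,cip}. Henkel \cite{h1} therefore introduced \emph{Prescribed Mean Curvature (PMC)} foliations. One starts from a Cauchy surface $\Sigma$ with arbitrary mean curvature $H_0$ and requires that $H=H_0+\tau$ along the normal trajectories of the leaves $S_\tau$. He proved that in four dimensions, under the strong energy condition and a mild condition on $\Sigma$, such a foliation exists for small $\abs{\tau}$ and is unique.

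Two questions are left open at the end of \cite{h1}: which values does $\tau$ take on the maximal foliation, and do the leaves fill the spacetime? Henkel treated them in \cite{h2} for spherical, plane and hyperbolic symmetry, and in \cite{h3} for local $U(1)\times U(1)$ symmetry, with symmetric initial surfaces and specific matter models such as collisionless matter. We know of no global result for PMC foliations with non-constant $H_0$ outside these symmetry classes.

In this work we remove the symmetry assumptions. We show that a PMC foliation whose leaves stay in a compact set converges smoothly to a spacelike Cauchy surface. No energy condition and no field equation is needed for this. In a cosmological spacetime with $H_0$ non-constant, the foliation always continues past such a limit. As a result, the endpoints of the maximal time interval agree with two invariants of the spacetime, up to an error given by the extreme values of $H_0$. The leaves fill the future of $\Sigma$ if there is a crushing singularity or if there are no observer horizons. Examples show that they need not do so in general. The precise statements are theorems \ref{thm.cont} and \ref{thm.main}.

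For constant $H_0$ one is dealing with CMC foliations, and the corresponding theory is due to Gerhardt \cite{g83,g06} and Bartnik \cite{ba84,ba88}; see also \cite{es,mt}, and \cite{ti} for the role of horizons. There every leaf solves an elliptic equation with known right-hand side and can be constructed on its own. A PMC leaf depends on the whole history of the foliation. Its mean curvature is $H_0+\tau$ composed with an unknown diffeomorphism, so only the supremum of $\abs{H}$ is controlled a priori. Moreover $H$ may change sign, and then the maximum principle gives no evident bound for the lapse.

Our starting point is that the PMC equations have the structure of the two dimensional Euler equations, with $H$ in the role of the vorticity. The proof has three parts. First, a bound for $\abs{H}$ keeps the leaves uniformly spacelike. Estimates of this kind go back to \cite{g83} for spacetimes conformal to a product, and to \cite{ba84} for general spacetimes, where derivatives of $H$ enter; see \cite{mm} for recent work on rough $H$. We prove the version we need by putting Bartnik's argument into integral form. Second, the $C^1$ norm of the lapse is integrable in time, because the leaves sweep out a finite spacetime volume. Third, the velocity which transports $H$ is log-Lipschitz, so that $H$ stays H\"older continuous. This last idea is taken from the work of Wolibner \cite{wo} and Kato \cite{ka} on plane fluids.

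Section \ref{s.prel} collects the geometric and analytic tools. Section \ref{s.global} contains a local existence proof in the generality required here, the a priori estimates and the continuation argument. The main theorem is assembled and discussed in section \ref{s.concl}.

\section{Preliminaries}\label{s.prel}

\subsection{Spacetimes and foliations}

Throughout, $(M,g)$ is a smooth, connected, time oriented, globally hyperbolic spacetime of dimension $m+1\ge3$ with compact Cauchy surfaces. Its connection is $\bar\nabla$ and its Ricci tensor is $\Ric$. We call it \emph{cosmological} if $\Ric(v,v)\ge0$ for all timelike $v$, which is the strong energy condition.

A \emph{slice} is a smooth spacelike Cauchy surface $S$. It has a future unit normal $n$, a metric $h$ with connection $\nabla$ and volume element $dS$, a second fundamental form $k(X,Y)=-g(\bar\nabla_Xn,Y)$ and a mean curvature $H=\tr k$. As in \cite{h1}, $H>0$ means contraction. If a family of slices moves with velocity $Nn$, then along the normal trajectories
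\begin{equation}\label{e.var}
 \p_\tau\, dS=-NH\,dS,\qquad \p_\tau H=LN,
\end{equation}
where the \emph{lapse operator} is
\[
 L=-h^{ij}\nabla_i\nabla_j+\lambda,\qquad \lambda=\abs{k}^2+\Ric(n,n).
\]
We write $\mu(S)$ for the lowest eigenvalue of $L$. In a cosmological spacetime $\mu(S)\ge0$, with equality if and only if $\lambda\equiv0$.

\begin{lemma}\label{lem.pos}
The equation $LN=1$ has a positive solution on $S$ if and only if $\mu(S)>0$.
\end{lemma}

\begin{proof}
If $N>0$ is a solution and $\phi>0$ is a lowest eigenfunction, then $\mu\int N\phi=\int\phi>0$. If $\mu>0$, there is a unique solution $N$, and testing with its negative part shows $N\ge0$. At a zero of $N$ we would have $LN\le0$.
\end{proof}

Fix a slice $\Sigma$. By \cite{bs} we can write
\[
 M=\RR\times\Sigma,\qquad g=-\alpha^2dt^2+\gamma_t,
\]
where $\Sigma=\{t=0\}$ and all level sets of $t$ are slices. The slices are then exactly the spacelike graphs $t=u(x)$ of smooth functions on $\Sigma$. We regard functions on a slice as functions on $\Sigma$. Function spaces and the measure $dx$ refer to a fixed Riemannian metric on $\Sigma$ and a finite atlas, and $D$ denotes coordinate derivatives. With $W=(\alpha^{-2}-\abs{Du}_\gamma^2)^{1/2}$, the normal of a graph is
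\[
 n=w\,\p_t+n^i\p_i,\qquad w=\frac1{\alpha^2W}\ge\frac1\alpha,\qquad n^i=\frac{\gamma^{ij}\p_ju}{W}.
\]
We call $w=n(t)$ the \emph{tilt}. The induced metric satisfies
\begin{equation}\label{e.h}
 h=\gamma-\alpha^2du^2\le\gamma,\qquad dS=(\alpha w)^{-1}d\mathrm{vol}_\gamma .
\end{equation}
Since $H$ is minus the divergence of $n$, we have in local coordinates
\begin{equation}\label{e.H}
 H=-\p_i\big(n^i(x,u,Du)\big)+B(x,u,Du)=-a^{ij}(x,u,Du)\,\p_i\p_ju+\tilde B(x,u,Du).
\end{equation}
Here $B$, $\tilde B$ and $a^{ij}=\p n^i/\p(\p_ju)=W^{-1}(\gamma^{ij}+n^in^j)$ are smooth functions on the set $W>0$. The equation is uniformly elliptic as long as $u$ and $w$ are bounded. It implies the \emph{touching principle}: if a spacelike hypersurface $S'$ lies to the future of $S$ near a common point, then $H'\le H$ at this point.

We also need the following well known comparison lemma (compare \cite{mt,g06}).

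\begin{lemma}\label{lem.comp}
Let $\kappa\ge0$ and $\Ric(v,v)\ge-m\kappa^2$ for all unit timelike $v$. Let $S,S'$ be slices with $\max_SH<\min_{S'}H'$. If $\kappa>0$, assume also $H'\ge m\kappa$. Then $S'\subset I^+(S)$.
\end{lemma}

\begin{proof}
Suppose that $S'$ meets $I^-(S)$. Then there is a longest future directed timelike geodesic $c:[0,\ell]\to M$ from $S'$ to $S$. It has unit speed, length $\ell>0$, and is orthogonal to both slices. Sum the second variation of length over the fields $fE_i$, where the $E_i$ are parallel, orthonormal and orthogonal to $\dot c$. This gives
\[
 f(0)^2H'(c(0))-f(\ell)^2H(c(\ell))+\int_0^\ell\big(f^2\Ric(\dot c,\dot c)-m\dot f^2\big)\le0 .
\]
For $f(\sigma)=e^{-\kappa\sigma}$ we obtain $H'(c(0))-m\kappa\le e^{-2\kappa\ell}\big(H(c(\ell))-m\kappa\big)$, contrary to the assumptions. Hence $S'\subset J^+(S)$, and the touching principle excludes a common point.
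\end{proof}

\subsection{Elliptic and transport equations}

Generic constants are denoted by $C$. We use three standard interior estimates, see \cite[Theorems 8.24, 9.11, 6.2, 6.17]{gt}.

\begin{proposition}
Let $a^{ij}$ be bounded and uniformly elliptic on a ball $\Omega\subset\RR^m$, let $\Omega'\subset\subset\Omega$ and $v\in C^2(\Omega)$.
\begin{enumerate}[\rm(E1)]
\item If $\p_i(a^{ij}\p_jv+f^i)=0$, then $\norm{v}_{C^{0,\beta}(\Omega')}\le C(\norm{v}_{L^\infty}+\norm{f}_{L^\infty})$ for some $\beta>0$ depending only on $m$ and the ellipticity constants.
\item For $1<p<\infty$ and uniformly continuous $a^{ij}$,
\[
 \norm{v}_{W^{2,p}(\Omega')}\le C\big(\norm{a^{ij}\p_i\p_jv}_{L^p}+\norm{v}_{L^p}\big),
\]
where $C$ depends on the modulus of continuity.
\item If $a^{ij}\p_i\p_jv+b^i\p_iv+cv=f$, with coefficients and $f$ in $C^{l,\beta}$, $l\ge0$, $0<\beta<1$, then $v\in C^{l+2,\beta}(\Omega')$ and
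\[
 \norm{v}_{C^{l+2,\beta}(\Omega')}\le C\big(\norm{f}_{C^{l,\beta}}+\norm{v}_{L^\infty}\big),
\]
where $C$ depends on the $C^{l,\beta}$ norms of the coefficients.
\end{enumerate}
\end{proposition}

The estimate (E2) fails for $p=\infty$. The next lemma, a variable coefficient form of the classical estimate for Newtonian potentials, is the substitute. Put $\omega(r)=r(1+\abs{\log r})$.

\begin{lemma}\label{lem.loglip}
Let $a^{ij}\in C^{0,1/2}$ be uniformly elliptic on the unit ball $\Omega\subset\RR^m$, and let $p>2m$. For $v\in C_c^\infty(\Omega)$ and $x,x_0\in\Omega$,
\[
 \abs{Dv(x)-Dv(x_0)}\le C\big(\norm{a^{ij}\p_i\p_jv}_{L^\infty}+\norm{D^2v}_{L^p}\big)\,\omega(\abs{x-x_0}).
\]
\end{lemma}

\begin{proof}
Normalize the bracket to one and put $r=\abs{x-x_0}$. The function $f=a^{ij}(x_0)\p_i\p_jv$ is supported in $\Omega$ and satisfies
\[
 \abs{f(y)}\le1+C\abs{y-x_0}^{1/2}\abs{D^2v(y)}.
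\]
If $\Gamma$ is the fundamental solution of $a^{ij}(x_0)\p_i\p_j$, then
\[
 Dv(x)-Dv(x_0)=\int_\Omega\big(D\Gamma(x-y)-D\Gamma(x_0-y)\big)f(y)\,dy .
\]
For $\abs{y-x_0}\le2r$ the kernel is at most $C(\abs{x-y}^{1-m}+\abs{x_0-y}^{1-m})$. By H\"older's inequality this region contributes at most $C(r+r^{3/2-m/p})\le Cr$. Elsewhere the kernel is at most $Cr\abs{y-x_0}^{-m}$, and the contribution is at most
\[
 C\omega(r)+Cr\,\big\|\abs{\,\cdot-x_0}^{1/2-m}\big\|_{L^{p/(p-1)}(\Omega)} .
\]
The last norm is bounded because $p>2m$.
\end{proof}

\begin{lemma}\label{lem.flow}
Let $V(\tau)$, $0\le\tau<T$, be a continuous family of $C^1$ vector fields on $\Sigma$ with flow $\psi_\tau$, and let $\Lambda\ge0$ be integrable on $[0,T)$.
\begin{enumerate}[\rm(a)]
\item Suppose $\abs{V}\le\Lambda(\tau)$, and $\abs{V(x)-V(y)}\le\Lambda(\tau)\,\omega(\abs{x-y})$ in the charts of the atlas. Then the maps $\psi_\tau^{-1}$ are bounded in $C^{0,\beta}$ for some $\beta>0$.
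\item Suppose $\norm{V}_{C^{l,\beta}}\le\Lambda(\tau)$ with $l\ge1$. Then $\psi_\tau$ and $\psi_\tau^{-1}$ are bounded in $C^{l,\beta}$.
\end{enumerate}
The bounds depend on $V$ only through $\int_0^T\Lambda$.
\end{lemma}

\begin{proof}
(a) Scale the metric of $\Sigma$ to diameter $1/e$. The distance $\varrho(\tau)$ between two different trajectories is positive and locally Lipschitz, and almost everywhere $\abs{\dot\varrho}\le C\Lambda\varrho\log(1/\varrho)$. For small $\varrho$ this follows from the modulus of continuity, and otherwise from the bound on $\abs V$. Thus $\log\log(1/\varrho)$ changes by at most $A=C\int\Lambda$, which gives $\varrho(0)\le\varrho(\tau)^\beta$ with $\beta=e^{-A}$.

(b) Differentiate the flow equation with respect to the initial point. At each order, and for the H\"older quotient at the top order, one obtains a linear equation with integrable coefficients, to which Gronwall's inequality applies. The inverse is the backward flow.
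\end{proof}

\section{Global PMC foliations}\label{s.global}

\subsection{The PMC equations}

\begin{definition}[\cite{h1}]
A \emph{PMC foliation} is a smooth family of slices $S_\tau$, with $\tau$ in an interval, whose normal speed $N$ is positive and solves $LN=1$. If $S_0=\Sigma$, we denote the mean curvature of $\Sigma$ by $H_0$ and its extreme values by $\Hmin$ and $\Hmax$.
\end{definition}

Write $S_\tau$ as the graph of $u(\tau,\cdot)$. Its normal speed is $-g(\p_\tau u\,\p_t,n)=\alpha^2w\,\p_\tau u$. The normal trajectories project to the flow $\psi_\tau$ of the vector field $V=Nn^i\p_i$ on $\Sigma$. By \eqref{e.var}, a PMC foliation satisfies
\begin{equation}\label{e.pmc}
 \p_\tau u=\frac{N}{\alpha^2w},\qquad LN=1,\qquad \p_\tau H+V^i\p_iH=1 .
\end{equation}
The last equation integrates to
\begin{equation}\label{e.transport}
 H(\tau,\cdot)=H_0\circ\psi_\tau^{-1}+\tau .
\end{equation}
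In particular the range of $H$ on $S_\tau$ is $[\Hmin+\tau,\Hmax+\tau]$.

For $m=3$ and cosmological spacetimes, the next statement is essentially the main theorem of \cite{h1}. Our proof is different, in that we take $H$ as the unknown.

\begin{proposition}\label{prop.local}
A PMC foliation with $S_0=\Sigma$ exists for small $\abs\tau$ if and only if $\mu(\Sigma)>0$. In that case, any PMC foliation on $(0,\epsilon)$ or $(-\epsilon,0)$ whose leaves converge smoothly to $\Sigma$ as $\tau\to0$ agrees with it for small $\abs\tau$.
\end{proposition}

\begin{proof}
Necessity follows from lemma \ref{lem.pos}. Let $\mu(\Sigma)>0$ and fix $\beta\in(0,1)$. In this proof we use Gaussian coordinates near $\Sigma$, so that $\alpha=1$.

\step{1}{The surface as a function of its mean curvature}
Let $Q(u)$ be the mean curvature of the graph of $u$. By \eqref{e.H}, $Q$ is a smooth map from a neighbourhood of $0$ in $C^{2,\beta}$ to $C^{0,\beta}$. The variation field $\phi\,\p_t$ has normal part $w\phi\,n$, and its tangential part projects to $-w\phi\,n^i\p_i$. For smooth $u$, \eqref{e.var} therefore gives
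\begin{equation}\label{e.lin}
 Q'(u)\phi=L(w\phi)-w\phi\,n^i\p_iQ(u).
\end{equation}
In particular $Q'(0)=L$ is invertible, and $Q$ has a smooth local inverse $\theta\mapsto u[\theta]$ near $H_0$.

The lapse operator of the graph of $u[\theta]$ depends smoothly on $\theta$ as an operator $C^{2,\beta}\to C^{0,\beta}$. Hence $N[\theta]=L^{-1}1\in C^{2,\beta}$ and $V[\theta]=N[\theta]\,n^i\p_i\in C^{1,\beta}$ depend smoothly on $\theta$ as well. Choose a closed ball $\mathcal B\subset C^{0,\beta}$ about $H_0$ on which these maps are bounded and Lipschitz, the graphs are uniformly spacelike, $N[\theta]>0$, and $Q'(u[\theta])$ is invertible.

\step{2}{A fixed point}
For $\theta\in C([-T,T],\mathcal B)$, $T\le1$, let $\psi_\tau$ be the flow of $V[\theta(\tau)]$ and put $\Phi\theta=H_0\circ\psi_\tau^{-1}+\tau$. By lemma \ref{lem.flow}(b), $\Phi\theta$ is bounded in $C^{1,\beta}$, independently of $\theta$. Hence $\p_\tau\Phi\theta=1-V[\theta]\cdot D\Phi\theta$ is bounded in $C^{0,\beta}$, and $\Phi$ maps $C([-T,T],\mathcal B)$ into itself for small $T$. The difference $\eta=\Phi\theta_1-\Phi\theta_2$ vanishes at $\tau=0$ and solves
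\[
 \p_\tau\eta+V[\theta_1]\cdot D\eta=\big(V[\theta_2]-V[\theta_1]\big)\cdot D\Phi\theta_2 .
\]
Integration along the flow of $V[\theta_1]$, which is uniformly bi-Lipschitz, yields
\[
 \sup_\tau\norm{\eta}_{C^{0,\beta}}\le CT\sup_\tau\norm{\theta_1-\theta_2}_{C^{0,\beta}} .
\]
For small $T$ there is thus a unique fixed point $\theta$. The same holds on $[0,T]$ and on $[-T,0]$.

\step{3}{Smoothness}
If $\theta$ is bounded in $C^{l,\beta}$, then (E3) bounds $u[\theta]$ and $N[\theta]$ in $C^{l+2,\beta}$, and so $V[\theta]$ in $C^{l+1,\beta}$. Lemma \ref{lem.flow}(b) then bounds $\theta=\Phi\theta$ in $C^{l+1,\beta}$. So $\theta$ is bounded in every $C^{l,\beta}$ and, by interpolation, continuous in $\tau$ with values in each of these spaces.

Again by (E3), $Q'(u[\theta])$ and $L$ are isomorphisms $C^{l+2,\beta}\to C^{l,\beta}$. The inverse function theorem shows that $u[\cdot]$, $N[\cdot]$ and $V[\cdot]$ are smooth near each $\theta(\tau)$ in the higher norms too. The equation $\p_\tau\theta=1-V[\theta]\cdot D\theta$ now gives all time derivatives by induction.

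\step{4}{Conclusion}
Put $u=u[\theta]$ and $N=N[\theta]$. By \eqref{e.lin},
\[
 Q'(u)\,\p_\tau u=\p_\tau\theta=LN-Nn^i\p_i\theta=Q'(u)(N/w).
\]
Since $Q'(u)$ is injective, the normal speed $w\,\p_\tau u$ equals $N$, and we have a PMC foliation.

Conversely, take a one-sided PMC foliation converging smoothly to $\Sigma$. For small $\abs\tau$ its mean curvature $\theta$ lies in $\mathcal B$, its leaves are the graphs of $u[\theta]$, and its lapse is $N[\theta]$. By \eqref{e.pmc}, $\theta$ is a fixed point of $\Phi$ on a half interval. This proves uniqueness.
\end{proof}

Every leaf of a PMC foliation has $\mu>0$, so the proposition applies to each of them. A slice $\Sigma$ with $\mu(\Sigma)>0$ therefore lies in a unique \emph{maximal} PMC foliation, defined on an open interval $(T_-,T_+)\ni0$.

\subsection{The tilt estimate}

In this subsection we consider a single slice. Constants depend only on the spacetime, the splitting, and the data $K$ and $H_1$ below, unless stated otherwise.

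\begin{lemma}\label{lem.tilt}
Let $K\subset M$ be compact and $H_1>0$. Every slice $S\subset K$ with $\abs H\le H_1$ satisfies $w\le C$.
\end{lemma}

\begin{proof}
The function $w$ is bounded below by a positive constant. The gradient of $t$ on $S$ is $\nabla t=\bar\nabla t+wn$, and $\abs{\nabla t}^2=w^2-\alpha^{-2}$. Put
\[
 P=k/w,\qquad \xi=\nabla t/w,\qquad\text{so that}\quad 1-\abs\xi^2=(\alpha w)^{-2}>0 .
\]
We regard $k$ and $P$ also as endomorphisms. Norms and $O$-terms refer to $h$.

\step{1}{Pointwise formulas}
In the Riemannian metric $\alpha^2dt^2+\gamma_t$, the normal $n$ and all $h$-unit tangent vectors have length $O(w)$, and $\nabla t$ has length $O(w^2)$. Therefore
\begin{align}
 \nabla^2t&=-wk+\bar\nabla^2t|_{TS}=-wk+O(w^2),\label{e.hess}\\
 \nabla w&=-k(\nabla t)+\bar\nabla^2t(n,\cdot)|_{TS}=w^2\big(-P\xi+O(1)\big).\label{e.gradw}
\end{align}
Consider the vector field $Y=k(\nabla t)-H\nabla t=w^2(P\xi+O(1))$. By the Codazzi equation, $\abs{(\dv k-dH)(\nabla t)}=\abs{\Ric(n,\nabla t)}=O(w^3)$. With \eqref{e.hess} we get
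\begin{equation}\label{e.divY}
 \dv Y=(\dv k-dH)(\nabla t)+\ip{k-Hh}{\nabla^2t}=-w^3\big(\abs P^2+O(1+\abs P)\big).
\end{equation}
No derivative of $H$ remains.

Let $p_1,\dots,p_m$ be the eigenvalues of $P$, with $\abs{p_1}$ maximal. The Cauchy--Schwarz inequality gives $p_1^2\le m\big((\tr P)^2+\sum_{i\ge2}p_i^2\big)$. Since $\tr P=O(1)$ and $\abs{P\xi}\le\abs{p_1}$, it follows that
\begin{equation}\label{e.kato}
 \abs P^2\ge\Big(1+\frac1m\Big)\abs{P\xi}^2-C .
\end{equation}

\step{2}{Two integral inequalities}
For $q\ge2$ and $s\ge0$ put $\phi=w^{q-1}e^{st}$ and $d\nu=w^{q+2}e^{st}\,dS$. In this step the constants do not depend on $q$ and $s$. By \eqref{e.gradw},
\[
 \nabla\phi=\phi w\big(-(q-1)P\xi+s\xi+O(q)\big).
\]
So $\int\dv(\phi Y)\,dS=0$ and \eqref{e.divY} give
\begin{equation}\label{e.I}
 \int\Big(\abs P^2+(q-1)\abs{P\xi}^2-s\ip{P\xi}{\xi}\Big)d\nu\le C\int\big(q+s+\abs P+q\abs{P\xi}\big)\,d\nu .
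\end{equation}
The trace of \eqref{e.hess} is $O(w^2)$. In the same way, $\int\dv(\phi w\nabla t)\,dS=0$ therefore gives
\begin{equation}\label{e.II}
 \int\big(s\abs\xi^2-q\ip{P\xi}{\xi}\big)\,d\nu\le Cq\int d\nu .
\end{equation}

\step{3}{Bounds in $L^q$}
Let $\delta=1/(2m)$. By \eqref{e.kato} and Young's inequality, for any constant $C$ there is a constant $C'$ with
\[
 \abs P^2-C\abs P-Cq\abs{P\xi}\ge(1+\delta)\abs{P\xi}^2-C'q^2 .
\]
Adding $s/q$ times \eqref{e.II} to \eqref{e.I}, we thus find
\[
 \int\Big((q+\delta)\abs{P\xi}^2-2s\ip{P\xi}{\xi}+\frac{s^2}q\abs\xi^2\Big)d\nu\le C(q^2+s)\int d\nu .
\]
Completing the square in $P\xi$ leads to
\[
 \frac{\delta s^2}{q(q+\delta)}\int\abs\xi^2d\nu\le C(q^2+s)\int d\nu .
\]
For given $q$ we can choose $s$, independently of $S$, so large that $\int\abs\xi^2d\nu\le\frac12\int d\nu$. Then $\int d\nu\le2\int(\alpha w)^{-2}d\nu$. As $t$ is bounded on $K$, this means
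\[
 \int w^{q+2}dS\le C_q\int w^q\,dS .
\]
The volume of $S$ is bounded by \eqref{e.h}. H\"older's inequality now bounds $\int w^{q+2}dS$ by a constant depending on $q$. By \eqref{e.h} again, $w$ is bounded in $L^p(dx)$ for each $p<\infty$.

\step{4}{Moser iteration}
Take $s=0$ in \eqref{e.I}. Since $q-1\ge q/2$, Young's inequality gives $\int\abs{P\xi}^2d\nu\le C\int d\nu$ with $C$ independent of $q$. By \eqref{e.gradw},
\[
 \int w^{q-2}\abs{\nabla w}^2dS\le C\int w^{q+2}dS .
\]
According to \eqref{e.h}, $\abs{Dw}\le C\abs{\nabla w}$ and $dS$ is comparable to $w^{-1}dx$. With $r=q-1\ge1$ we obtain $\int\abs{Dw^{r/2}}^2dx\le Cr^2\int w^{r+2}dx$. The Sobolev inequality on $\Sigma$, with $\chi=1+1/m$, turns this into
\[
 \Big(\int w^{\chi r}dx\Big)^{1/\chi}\le Cr^2\int w^{r+2}dx .
\]
Put $r_j=2m+2+\chi^j$ and $I_j=\int w^{r_j}dx$. Then $r_{j+1}=\chi(r_j-2)$, so $I_{j+1}\le(Cr_j^2I_j)^\chi$ and
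\[
 \chi^{-j}\log I_j\le\log I_0+\sum_{i<j}\chi^{-i}\log(Cr_i^2).
\]
The right-hand side is bounded, because the series converges and $I_0\le C$ by step 3. Since $r_j/\chi^j\to1$, the left-hand side tends to $\log\max w$.
\end{proof}

Elliptic theory now controls the slice and its lapse.

\begin{corollary}\label{cor.ell}
Let $S$ be as in lemma \ref{lem.tilt}, with graph function $u$. Suppose that $N>0$ solves $LN=1$ on $S$, and put $\Lambda=1+\int_SN\,dS$.
\begin{enumerate}[\rm(a)]
\item $u$ is bounded in $W^{2,p}$ for each $p<\infty$, and $\abs{Du(x)-Du(y)}\le C\omega(\abs{x-y})$.
\item $\norm{N}_{C^1}\le C\Lambda$.
\item For $l\ge0$ and $0<\beta<1$ we have $\norm{u}_{C^{l+2,\beta}}\le C$ and $\norm N_{C^{l+2,\beta}}\le C\Lambda$, where $C$ depends also on $l$, $\beta$ and a bound for $\norm H_{C^{l,\beta}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By the lemma, $(x,u,Du)$ stays in a compact subset of $\{W>0\}$. Differentiating the divergence form of \eqref{e.H} shows that $v=\p_lu$ solves $\p_i(a^{ij}\p_jv+f^i)=0$ with
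\[
 f^i=\frac{\p n^i}{\p x^l}+\frac{\p n^i}{\p u}\,\p_lu+\delta^i_l\,(H-B).
\]
These functions are bounded, so (E1) gives a H\"older bound for $Du$, and hence for $a^{ij}(x,u,Du)$. Now (E2), applied to the second form of \eqref{e.H}, bounds $u$ in every $W^{2,p}$, and so in $C^{1,\beta}$ for every $\beta<1$. Lemma \ref{lem.loglip}, applied to $u$ times a cut-off function, gives the modulus of continuity.

(b) The equation $LN=1$ reads $-h^{ij}\p_i\p_jN+b^i\p_iN+\lambda N=1$. By (a), $h^{ij}$ is uniformly elliptic and bounded in $C^{0,1/2}$, while $b^i$ and $\lambda$ are bounded in every $L^p$. Fix $p>m$. Then (E2) gives $\norm N_{W^{2,p}}\le C(1+\norm N_{C^1})$. Since $W^{2,p}$ embeds compactly in $C^1$, we have
\[
 \norm N_{C^1}\le\epsilon\norm N_{W^{2,p}}+C_\epsilon\norm N_{L^1}
\]
for every $\epsilon>0$. The claim follows for small $\epsilon$.

(c) Starting from the $C^{1,\beta}$ bound, repeated application of (E3) to \eqref{e.H} bounds $u$ in $C^{l+2,\beta}$. The coefficients of $L$ are then bounded in $C^{l,\beta}$, and (E3) together with (b) gives the estimate for $N$.
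\end{proof}

\subsection{Convergence of the leaves}

We return to foliations. The following proposition is the central step.

\begin{proposition}\label{prop.conv}
Let $S_\tau$, $0\le\tau<T\le\infty$, be a PMC foliation with $S_0=\Sigma$ whose leaves lie in a compact set $K$. Then $T<\infty$, and the leaves converge smoothly to a slice $S_T$ as $\tau\to T$.
\end{proposition}

\begin{proof}
All constants are independent of $\tau$.

\step{1}{The mean curvature}
At a minimum of $u(\tau,\cdot)$ the leaf touches a level set of $t$ from the future. The mean curvature of these level sets is bounded on $K$. The touching principle and \eqref{e.transport} give $\Hmin+\tau\le C$. So $T$ is finite and $\abs H\le C$ on all leaves, and corollary \ref{cor.ell} applies to them.

\step{2}{The lapse}
The leaves are disjoint, and the spacetime volume element is $N\,d\tau\,dS$. Hence the function $\Lambda(\tau)=1+\int_{S_\tau}N\,dS$ satisfies
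\begin{equation}\label{e.int}
 \int_0^T\Lambda\,d\tau\le T+\mathrm{vol}_g(K)<\infty .
\end{equation}

\step{3}{H\"older continuity of $H$}
Recall that $V^i=N\,n^i(x,u,Du)$. Parts (a) and (b) of corollary \ref{cor.ell} give
\[
 \abs V\le C\Lambda(\tau),\qquad\abs{V(x)-V(y)}\le C\Lambda(\tau)\,\omega(\abs{x-y}).
\]
By \eqref{e.int} and lemma \ref{lem.flow}(a), the maps $\psi_\tau^{-1}$ are bounded in $C^{0,\beta}$ for some $\beta\in(0,1)$. By \eqref{e.transport} the same is true of $H$.

\step{4}{Higher derivatives}
Suppose that $H$ is bounded in $C^{l,\beta}$. Corollary \ref{cor.ell}(c) gives
\begin{equation}\label{e.high}
 \norm u_{C^{l+2,\beta}}\le C_l,\qquad\norm N_{C^{l+2,\beta}}\le C_l\Lambda(\tau),
\end{equation}
and so $\norm V_{C^{l+1,\beta}}\le C_l\Lambda(\tau)$. By lemma \ref{lem.flow}(b) and \eqref{e.transport}, $H$ is bounded in $C^{l+1,\beta}$. By induction, \eqref{e.high} holds for all $l$.

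The first equation in \eqref{e.pmc} now yields $\norm{\p_\tau u}_{C^l}\le C_l\Lambda(\tau)$. By \eqref{e.int}, $u(\tau,\cdot)$ converges in every $C^l$. The limit graph is spacelike because the tilt is bounded.
\end{proof}

\begin{theorem}[Continuation]\label{thm.cont}
Let $(M,g)$ be globally hyperbolic with a compact slice $\Sigma$ satisfying $\mu(\Sigma)>0$. No energy condition is assumed. For the maximal PMC foliation through $\Sigma$, exactly one of the following holds.
\begin{enumerate}[\rm(A)]
\item No compact set contains all the leaves $S_\tau$, $0\le\tau<T_+$.
\item $T_+<\infty$, and the leaves converge smoothly to a slice $S$ with $\mu(S)=0$.
\end{enumerate}
The analogous alternative holds at $T_-$.
\end{theorem}

\begin{proof}
The two cases exclude each other. If (A) fails, proposition \ref{prop.conv} gives $T_+<\infty$ and a limit slice $S$. The lowest eigenvalue is continuous under smooth convergence, so $\mu(S)\ge0$. If $\mu(S)>0$, proposition \ref{prop.local} provides a PMC foliation through $S$ whose past leaves agree with the $S_\tau$ for $\tau$ near $T_+$. This extends the foliation beyond $T_+$, contrary to maximality. For $T_-$, reverse the time orientation.
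\end{proof}

\subsection{The range of the time function}

We attach two numbers to the spacetime,
\[
 c_+=\sup_S\min_SH,\qquad c_-=\inf_S\max_SH,
\]
where $S$ runs through all slices. The future of $M$ is called \emph{crushing} if $c_+=+\infty$, that is, if there are slices whose mean curvature tends uniformly to $+\infty$ (compare \cite{es,mt}). We say that $M$ has \emph{no future horizons} if $I^-(c)=M$ for every future inextendible timelike curve $c$. The notions for the past are defined by time reversal. In particular, the past is crushing if $c_-=-\infty$.

The next proposition also allows for a positive cosmological constant.

\begin{proposition}\label{prop.range}
Assume one of the following:
\begin{enumerate}[\rm(I)]
\item $M$ is cosmological and $\lambda\not\equiv0$ on $\Sigma$.
\item For some $\kappa>0$ we have $\Ric(v,v)\ge-m\kappa^2$ for all unit timelike $v$, and $\Hmin>m\kappa$.
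\end{enumerate}
Then $\mu(\Sigma)>0$. Case {\rm(B)} of theorem \ref{thm.cont} can occur at $T_+$ only under {\rm(I)}, with $H_0\equiv-T_+$ and a totally geodesic limit. In case {\rm(A)},
\[
 c_+-\Hmax\le T_+\le c_+-\Hmin ,
\]
and the leaves cover $J^+(\Sigma)$ if the future is crushing or there are no future horizons.
\end{proposition}

\begin{proof}
Under (II) we have $\lambda\ge H^2/m-m\kappa^2>0$ on $\Sigma$, on all later leaves and on any limit slice. So all of these have $\mu>0$. Under (I) we have $\mu(\Sigma)>0$, and a limit slice with $\mu=0$ has $\lambda\equiv0$, hence $k\equiv0$. The range of its mean curvature is $[\Hmin+T_+,\Hmax+T_+]$, so $H_0\equiv-T_+$.

Now assume (A). Each leaf is a slice, so $\Hmin+\tau\le c_+$, which is the upper bound for $T_+$. Suppose that $T_++\Hmax<c_+$. Then there is a slice $S'$ with $\min H'>\Hmax+T_+$. By lemma \ref{lem.comp}, all leaves with $\tau\ge0$ lie in the compact region between $\Sigma$ and $S'$. This contradicts (A) and proves the lower bound.

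Let $z=(t_0,x_0)\in J^+(\Sigma)$ be a point on no leaf. By continuity $u(\tau,x_0)<t_0$ for all $\tau$, so $z\in I^+(S_\tau)$ for all $\tau$. If the future is crushing, then $T_+=\infty$ by the lower bound. For large $\tau$, lemma \ref{lem.comp} puts $S_\tau$ into the future of the slice $\{t=t_0\}$, a contradiction.

If there are no future horizons, every line $\RR\times\{x\}$ enters the open future set $I^+(z)$. As $\Sigma$ is compact, $I^+(z)$ contains $\{t\ge t_1\}$ for some $t_1$. The leaves are achronal, so they do not meet $I^+(z)$. Those with $\tau\ge0$ then lie in $[0,t_1]\times\Sigma$, which contradicts (A).
\end{proof}

\section{Conclusion and outlook}\label{s.concl}

We can now state the global counterpart of the main theorem of \cite{h1}.

\begin{theorem}\label{thm.main}
Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension at least three which obeys the strong energy condition. Let $\Sigma$ be a compact, smooth, spacelike Cauchy surface whose mean curvature is not constant and has range $[\Hmin,\Hmax]$. Then there is a unique maximal PMC foliation $S_\tau$, $T_-<\tau<T_+$, with $S_0=\Sigma$, and it has the following properties.
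\begin{enumerate}[\rm(i)]
\item Neither the leaves with $\tau\ge0$ nor those with $\tau\le0$ are contained in a compact set.
\item The endpoints satisfy
\[
 c_\pm-\Hmax\le T_\pm\le c_\pm-\Hmin .
\]
In particular, $T_+=\infty$ if and only if the future is crushing, and $T_-=-\infty$ if and only if the past is crushing.
\item The leaves cover $J^+(\Sigma)$ if the future is crushing or there are no future horizons. The same holds for the past.
\item If $\tau'$ is the time function of another PMC foliation, with initial mean curvature of range $[\Hmin',\Hmax']$, then
\[
 \Hmin'-\Hmax\le\tau-\tau'\le\Hmax'-\Hmin
\]
wherever both functions are defined.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $H_0$ is not constant, $\lambda\not\equiv0$ on $\Sigma$. Existence and uniqueness follow from proposition \ref{prop.local}. Statements (i)--(iii) follow from theorem \ref{thm.cont}, proposition \ref{prop.range} and their time reverses. If $S_\tau$ and $S'_{\tau'}$ intersect, then by lemma \ref{lem.comp} the ranges of their mean curvatures intersect, and this is (iv).
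\end{proof}

Thus, if both ends of a cosmological spacetime are crushing, every slice of non-constant mean curvature determines a PMC foliation of all of $M$ with $\tau\in\RR$. Any two of the resulting time functions differ by a bounded amount.

Whether an end is crushing depends on the field equations, and for us it is an input. It is known for the past of the Einstein--Vlasov spacetimes in \cite[Theorem 2.9]{h3}. There theorem \ref{thm.main} extends the global foliation to initial slices which are not symmetric and whose mean curvature has no fixed sign. It is also known for open sets of solutions without symmetry, such as the Einstein--scalar field spacetimes on $S^3$ in \cite{sp}. The horizon condition holds, for instance, in the future of the Kasner spacetimes on tori, whose past is crushing.

Three examples show to what extent the hypotheses and the bounds are needed.

\medskip\noindent\emph{Constant initial mean curvature.}
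Consider $g=-dt^2+a(t)^2\abs{dx}^2$ on $(-1,1)\times\mathbb T^m$ with $a=1-t^4$. The strong energy condition holds because $a$ and $\log a$ are concave. The level sets of $t$ have $H=4mt^3/(1-t^4)$, so both ends are crushing. The PMC foliation starting at a level $t<0$ stops at the totally geodesic slice $t=0$, where the CMC time has vanishing gradient. So case (B) of theorem \ref{thm.cont} does occur. By theorem \ref{thm.main}, an arbitrarily small perturbation of the initial slice with non-constant mean curvature yields a foliation of the whole spacetime.

\medskip\noindent\emph{Static products.}
Let $g=-dt^2+\gamma$, with $\gamma$ a fixed metric of non-negative Ricci curvature. By \eqref{e.hess}, $\int wH\,dS=0$ on every slice. Hence $c_\pm=0$ and there is no CMC time function. There are no horizons, so every slice of non-constant mean curvature generates a PMC foliation of the whole spacetime. We claim that its time interval is exactly $(-\Hmax,-\Hmin)$, so that the upper bound for $T_+$ and the lower bound for $T_-$ in (ii) are attained.

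Suppose that $T_+<-\Hmin$. Then $E=\{H_0+T_+<-\epsilon\}$ is non-empty and open for some $\epsilon>0$. For $\tau\ge0$ we have $\lambda\ge\epsilon^2/m$ on $\psi_\tau(E)$, and the volume of this set does not decrease by \eqref{e.var}. The oscillation of $u$ is at most the diameter of $\gamma$. By translation invariance, lemma \ref{lem.tilt} and corollary \ref{cor.ell} therefore hold uniformly on all leaves. Poincar\'e's inequality gives
\[
 \int N^2dS\le C\int\big(\abs{\nabla N}^2+\lambda N^2\big)dS=C\int N\,dS .
\]
So $\int N\,dS$ is bounded, and by corollary \ref{cor.ell}(b) so is $N$. The leaves then stay in a compact set, contrary to (i). The past is treated in the same way.

\medskip\noindent\emph{Failure to cover.}
Let $M=\{t<f(x)\}$ in the flat spacetime $\RR\times\mathbb T^m$, where $f$ is $C^1$ but not smooth and $\abs{Df}<1$. This is a cosmological spacetime. If a PMC foliation covered its future, proposition \ref{prop.conv}, applied in $\RR\times\mathbb T^m$, would show that the leaves converge smoothly to the graph of $f$. So no PMC foliation covers $M$, and (iii) requires some hypothesis.

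\medskip
The theorem also shows a limit to what PMC foliations can achieve. If $T_+-T_->\Hmax-\Hmin$, then there are two leaves whose mean curvatures are separated by a constant, with the smaller values on the earlier leaf. Between such barriers there is a CMC slice \cite{g83,ba84}. In a spacetime without CMC slices the foliation therefore still leaves every compact set, but it does so within a time interval of length at most $\Hmax-\Hmin$.

We leave two questions open. The first is the exact position of a finite endpoint $T_\pm$ within the interval given in (ii). The second is whether the leaves cover the future of a cosmological spacetime which is future geodesically complete but has horizons.

\end{document}
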